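\documentclass[10pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\w}{\omega}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\UT}{\mathbf{UT}}
\newcommand{\LE}{\mathbf{LE}}
\newcommand{\LC}{\mathbf{LC}}
\newcommand{\OV}{\mathbf{OV}}
\newcommand{\BPI}{\mathbf{BPI}}
\newcommand{\SPA}{\mathbf{SPA}}

\begin{document}

\title[Utilitarian relations without ultrafilters]{Utilitarian social welfare relations without ultrafilters}
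\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Total utilitarian rankings of infinite utility streams are usually built from a non-principal ultrafilter. We prove that they do not require one. If ZF is consistent, then there is a model of ZF+DC in which every ultrafilter on every set is principal, and yet the preorder of every preordered real vector space extends to a total one. This extension principle implies both Szpilrajn's theorem and the Hahn--Banach theorem. We also show that it is the strongest compactness principle for semilinear constraints that stays below the Boolean prime ideal theorem.
\end{abstract}

\maketitle

\section{Introduction and basic definitions}

With the axiom of choice one can rank all infinite utility streams while treating generations equally and respecting the Pareto principle. Svensson \cite{Sv} derived this from Szpilrajn's order extension theorem. Fleurbaey and Michel \cite{FM} obtained a utilitarian ranking by comparing partial sums along a non-principal ultrafilter. The amount of choice that is really needed has been bounded from two sides:
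\begin{itemize}
\item A total anonymous Paretian relation yields a non-measurable set (Zame \cite{Z}), a non-Ramsey set (Lauwers \cite{La}) and a set without the Baire property (Dubey and Laguzzi \cite{DL}). By \cite{DL}, the existence of such sets does not give the relation back.
\item Starting from an inaccessible cardinal, Serafin \cite{Se} obtained total anonymous and strongly equitable relations without a non-principal ultrafilter on $\w$. Fatalini and Serafin \cite{FS1,FS2} treat further preorders, and Paretian anonymous relations, without such an ultrafilter.
\end{itemize}

An ultrafilter does more than make a preorder total. The ranking it produces is compatible with addition and with a change of unit. Therefore it is separable across generations and satisfies the independence axiom for mixtures, and these are the properties that make it utilitarian. To our knowledge it has been open whether a total ranking of this kind implies that an ultrafilter exists. We show that it does not, and we do so for all preordered vector spaces at once.

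A \emph{social welfare relation (SWR)} is a reflexive and transitive relation $\precsim$ on a set of utility streams. We write $\prec$ and $\sim$ for its strict and symmetric parts.

\begin{definition}
Let $\Lambda$ be a set of individuals. A SWR $\precsim$ on $\R^\Lambda$ satisfies:
\begin{itemize}
\item \emph{Anonymity (A)} if $x\sim y$ whenever $y$ arises from $x$ by exchanging two coordinates;
\item \emph{Strong Pareto (SP)} if $x\prec y$ whenever $x\le y$ coordinatewise and $x\ne y$;
\item \emph{Invariance (Inv)} if $x\precsim y\Leftrightarrow \lambda x+z\precsim\lambda y+z$ for all $z\in\R^\Lambda$ and all reals $\lambda>0$.
\end{itemize}
\end{definition}

The three axioms together rank two streams that differ in finitely many places by the sum of their differences.

A \emph{cone} in a real vector space $E$ is a set $P\ni0$ closed under addition and under multiplication by positive reals. It is the same thing as a preorder satisfying Inv, namely $x\precsim y\Leftrightarrow y-x\in P$. An \emph{ordering} of $E$ is a linear order of this form. We abbreviate the statements under study as follows.
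\begin{itemize}
\item[$\SPA$:] Some total SWR on $\{0,1\}^\w$ satisfies A and SP.
\item[$\UT$:] Some total SWR on $\R^\w$ satisfies A, SP and Inv.
\item[$\LE$:] For every cone $P$ in a real vector space $E$ there is a cone $Q\supseteq P$ with $Q\cup-Q=E$ and $Q\cap-Q=P\cap-P$.
\item[$\U$:] There is a non-principal ultrafilter on $\w$.
\item[$\BPI$:] Every non-trivial Boolean algebra has an ultrafilter.
\end{itemize}

\begin{theorem}\label{main}
If ZF is consistent, then so is
\[
\mathrm{ZF}+\mathrm{DC}+\LE+\text{``every ultrafilter on every set is principal''}.
\]
\end{theorem}

\begin{corollary}\label{cor}
If ZF is consistent, then $\mathrm{ZF}+\mathrm{DC}+\UT$ does not prove $\U$. In fact it is consistent with ZF+DC that every population has a total SWR satisfying A, SP and Inv, while Arrow's dictatorship theorem holds for every electorate, finite or infinite.
\end{corollary}

The closest set-theoretic results are the following two. Pincus and Solovay \cite{PS} proved that DC and the Hahn--Banach theorem are consistent with all ultrafilters being principal. Felgner and Truss \cite{FT} proved, with a permutation model, that Szpilrajn's theorem does not imply $\BPI$. Theorem \ref{main} strengthens both, because $\LE$ implies both theorems (Proposition \ref{conseq}). Theorem \ref{dich} shows that $\LE$ cannot be strengthened further by semilinear constraints without reaching $\BPI$.

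\begin{remark}\label{unit}
Inv allows each generation its own origin of utility, but only a common unit. Suppose that a total SWR on $\R^\w$ is also invariant under independent changes of unit, satisfies A, and strictly prefers a stream that is better in every coordinate. Then $\{a\subseteq\w: 1_a\succ1_{\w\setminus a}\}$ is a non-principal ultrafilter. This is Arrow's argument, as in \cite{KSo}. So the ultrafilter becomes necessary when one passes from independent origins to independent units as well.
\end{remark}

\begin{remark}
Several ingredients of the proof are borrowed. Obtaining DC from $\w_1$ levels of generic enumerations is due to Pincus \cite{P1,P2}; see also \cite{HS}. Lemma \ref{local} adapts the argument of Halpern and L\'evy \cite{HLe}. Switching comes from the theory of two-graphs, and the functions $\varphi_\sigma$ in Lemma \ref{average} are a version of the valuation functions used in \cite{EHKN}. Iterating ultrafilters along a definable linear order appears in \cite{KSh}.
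\end{remark}

\section{The linear side of SWRs}

In this section we work in ZF. We use two facts from finite-dimensional convexity.
\begin{itemize}
\item[(F1)] Let $P$ be a cone with $P\cap-P=\{0\}$ and let $F$ be a finite set of non-zero vectors. Then some linear functional on the span of $F$ is positive on $F\cap P$ and non-zero on $F$.
\item[(F2)] A projection of the solution set of finitely many strict or weak linear inequalities is again such a set, with coefficients in the same field. A finite system that is solvable in a linearly ordered real vector space extending $\R$ is solvable in $\R$.
\end{itemize}
The first follows by separating $0$ from the convex hull of $F\cap P$. The second is Fourier--Motzkin elimination.

\begin{proposition}\label{conseq}
Assume $\LE$. Then:
\begin{enumerate}
\item for every set $\Lambda$ there is a total SWR on $\R^\Lambda$ satisfying A, SP and Inv;
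\item every partial order extends to a linear order;
\item the Hahn--Banach theorem holds.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $P$ consist of the $x$ such that $\sum_{i\in F}x(i)\ge0$ for all sufficiently large finite $F\subseteq\Lambda$. The difference between a stream and a transposition of it lies in $P\cap-P$. A non-zero non-negative stream lies in $P\setminus-P$. Apply $\LE$. (For $\Lambda=\w$ we may let $F$ range over initial segments only. The resulting SWR then extends the overtaking criterion.)

(2) Given a partial order $Y$, take the vector space with basis $Y$ and the cone $P$ generated by the vectors $y'-y$ with $y<y'$. Every finite part of $Y$ has a strictly increasing map to $\R$, so $P\cap-P=\{0\}$. Apply $\LE$ and restrict to $Y$.

(3) Let $p$ be sublinear on $E$, and let $\ell\le p$ be linear on a subspace $E_0$. In $E\times\R$ let
\[
P=\{(x_0-x,\ r-\ell(x_0)) : x_0\in E_0,\ x\in E,\ p(x)\le r\}.
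\]
Then $(0,1)\in P\setminus-P$. Let $Q$ be given by $\LE$. The map $x\mapsto\inf\{r:(-x,r)\in Q\}$ lies between $-p(-x)$ and $p(x)$, is linear because $Q$ is total, and extends $\ell$.
\end{proof}

Corollary \ref{cor} follows from Theorem \ref{main}, from (1), and from the fact that the decisive coalitions of an Arrovian rule on a finite set of at least three alternatives form an ultrafilter \cite{KSo}.

\subsection{A decomposition of $\LE$}

A \emph{linear system} on a set $X$ of variables is a set $\Sigma$ of inequalities $\ell\ge0$ or $\ell>0$, where $\ell$ belongs to the free abelian group $\Z^{(X)}$. It is \emph{finitely satisfiable} if each finite part holds under some assignment of reals to its variables.

A \emph{sign function} is a map $s:\Z^{(X)}\to\{-1,0,1\}$ which, on every finite set of forms, agrees with their signs under some assignment of reals. It is a \emph{solution} of $\Sigma$ if it gives the forms the signs that $\Sigma$ requires. In that case $\Z^{(X)}/s^{-1}(0)$ is a linearly ordered group in which $\Sigma$ holds. Consider the statements:
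\begin{itemize}
\item[$\LC$:] Every finitely satisfiable linear system has a solution.
\item[$\OV$:] Every real vector space has an ordering.
\end{itemize}

\begin{proposition}\label{decomp}
$\LC$ and $\OV$ together imply $\LE$.
\end{proposition}

\begin{proof}
After passing to a quotient, assume $P\cap-P=\{0\}$. Let $J$ be the set of linear functionals defined on finite-dimensional subspaces of $E$. For finite $F\subseteq E\setminus\{0\}$, let $J_F$ consist of those which are defined and non-zero on $F$ and positive on $F\cap P$. By (F1) these sets generate a proper filter $\F$. Evaluation embeds $E$ linearly into the vector lattice $M=\R^J/\F$ and sends $P$ into its positive cone. So it suffices to extend the partial order of $M$ to an ordering.

By (F1) and $\LC$ there is an additive map $\delta$ from $M$ to a linearly ordered abelian group such that $\delta(f)>0$ whenever $0\le f\ne0$. For $f\neq0$ put
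\begin{align*}
M_f&=\{g:\delta(|g|)\le n\,\delta(|f|)\text{ for some }n\in\w\},\\
M_f^-&=\{g:n\,\delta(|g|)<\delta(|f|)\text{ for all }n\in\w\}.
\end{align*}
These are real subspaces. For non-zero $f,g$, either $M_f=M_g$ and $M_f^-=M_g^-$, or $M_g\subseteq M_f^-$, or $M_f\subseteq M_g^-$. For $g\in M_f$ let
\[
\phi_f(g)=\sup\{m/n: m\in\Z,\ n\ge1,\ m\,\delta(|f|)\le n\,\delta(g)\}.
\]
The map $\phi_f$ is additive and monotone, and it vanishes on $M_f^-$. It is real-linear, since $|\phi_f(rg)-q\phi_f(g)|\le q'\phi_f(|g|)$ for rationals $q,q'$ with $|r-q|\le q'$. Up to a positive factor it depends only on $M_f$.

Apply $\OV$ to the direct sum of the distinct spaces $M_f/M_f^-$. This orders all of them simultaneously. Now reorder each $M_f/M_f^-$, comparing first by $\phi_f$ and using the previous ordering to break ties. Declare $f\ne0$ positive if its image in $M_f/M_f^-$ is positive. By the trichotomy above this is an ordering of $M$. It extends the lattice order, because $\phi_f(f)=1$ when $0\le f\ne0$.
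\end{proof}

\subsection{Which constraints need an ultrafilter}

A subset of $\R^d$ is \emph{semilinear} if it is a finite Boolean combination of affine half-spaces. Following Bodirsky, Jonsson and von Oertzen \cite{BJO}, call it \emph{essentially convex} if it omits only finitely many points of any segment whose endpoints it contains. They showed that this notion separates the tractable semilinear extensions of linear programming from the NP-complete ones. The same notion, with essentially their hardness gadget, decides whether an ultrafilter is needed.

Let $\mathcal R$ be a family of semilinear sets that contains all closed half-spaces. An \emph{$\mathcal R$-constraint} requires a finite tuple of variables to lie in a member of $\mathcal R$. Let $\mathbf{Comp}(\mathcal R)$ state that every set of $\mathcal R$-constraints which is finitely satisfiable in $\R$ is satisfiable in some linearly ordered real vector space extending $\R$.

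\begin{theorem}\label{dich}
If every member of $\mathcal R$ is essentially convex, then $\LE$ implies $\mathbf{Comp}(\mathcal R)$, and the two are equivalent when $\mathcal R$ consists of all essentially convex semilinear sets. Otherwise $\mathbf{Comp}(\mathcal R)$ is equivalent to $\BPI$.
\end{theorem}

\begin{proof}
Take a finitely satisfiable set of constraints on $X$. Let $\F$ be the filter on $J=\R^X$ generated by their solution sets. Interpret each variable in $M=\R^J/\F$ by its coordinate function.

Assume $\LE$ and extend the order of $M$ to an ordering. Let $\bar z\in C$ be one of the constraints, with $C$ essentially convex. Let $W$ be the least affine subspace that contains $\bar z(j)$ for $\F$-almost all $j$. In $M$, the tuple $\bar z$ satisfies exactly those affine equations that hold on $W$. The closure $K$ of $C\cap W$ is convex and semilinear, so it is a polyhedron, and $\bar z$ satisfies its defining inequalities. The set $K\setminus C$ is semilinear with empty interior in $W$, so finitely many proper affine subspaces of $W$ cover it. Since $\bar z$ avoids these subspaces, (F2) shows that it satisfies $C$.

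Conversely, $\LE$ for a cone with $P\cap-P=\{0\}$ asks for a linear map that is non-negative on $P$ and non-zero off $0$. These constraints are essentially convex, and they are finitely satisfiable by (F1).

Now let $C\in\mathcal R$ fail to be essentially convex. Then it omits an interval of some segment with endpoints in $C$. Moving the endpoints close to a maximal omitted interval, we find $a,b\in C$ with $a+r(b-a)\notin C$ for $1/4\le r\le3/4$. Given a non-trivial Boolean algebra, write constraints saying that $m$ is a finitely additive probability on it with $a+m(u)(b-a)\in C$ for all $u$. Two-valued measures on finite subalgebras show that they are finitely satisfiable. In a solution every $m(u)$ is below $1/4$ or above $3/4$, so $\{u:m(u)>1/2\}$ is an ultrafilter. Finally, $\BPI$ gives $\mathbf{Comp}(\mathcal R)$ by extending $\F$ to an ultrafilter.
\end{proof}

By Theorem \ref{main}, each $\mathbf{Comp}(\mathcal R)$ is therefore either equivalent to $\BPI$, or consistent with DC and the absence of all non-principal ultrafilters.

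\section{A model for $\U=\blacksquare$, $\LE=\square$}

The left-hand diagram below extends the strong end of the welfare-regularity diagram of \cite{DL}; its arrows are ZF-implications. The right-hand one shows the pattern that we realize, with $\square$ for true and $\blacksquare$ for false.
\[
\begin{array}{ccccc}
\BPI&\to&\LE\\
\downarrow&&\downarrow\\
\U&\to&\UT&\to&\SPA
\end{array}
\qquad\qquad
\begin{array}{ccccc}
\blacksquare&\to&\square\\
\downarrow&&\downarrow\\
\blacksquare&\to&\square&\to&\square
\end{array}
\]

The proof of Theorem \ref{main} has four parts.
\begin{itemize}
\item[(a)] We add generic \emph{vertices} in $\w_1$ levels. Each vertex enumerates all lower levels. This gives DC.
\item[(b)] Each pair of vertices of one level carries a binary sequence, and the sum of these sequences around a triangle is eventually constant. An ultrafilter on $\w$ would solve a system of equations modulo $2$ that has no definable solution.
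\item[(c)] Once one vertex is named, this obstruction disappears in its level. We get definable ultrafilters for the objects of that level.
\item[(d)] For real inequalities the named vertex can be removed again, by averaging over a finite set of configurations. This gives $\LC$. A separate argument gives $\OV$.
\end{itemize}

\subsection{The construction}

The ground model is $L$. Let $H$ be the countable group of eventually constant sequences in $2^\w$, with coordinatewise addition modulo $2$. Let $H_n$ be the finite subgroup of sequences that are constant from $n$ on. For $\alpha<\w_1$ put
\[
I_\alpha=\{\alpha\}\times\w,\qquad I_{<\alpha}=\bigcup_{\beta<\alpha}I_\beta,\qquad Z_\alpha=\w\cup I_{<\alpha}.
\]
The members of $I_\alpha$ are the \emph{vertices of level $\alpha$}. Force with finite partial functions to add, for all $\alpha<\w_1$ and all distinct $v,w\in I_\alpha$,
\[
e_v:\w\to Z_\alpha,\qquad y_v\in2^\w,\qquad h_{vw}=h_{wv}\in H .
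\]
Thus a condition prescribes finitely many of the values $e_v(n)$, $y_v(n)$ and $h_{vw}$. Each coordinate has countably many possible values, so the forcing is ccc. Let $G$ be generic. From now on we work in $L[G]$, a model of ZFC.

By density, each $e_v$ is onto and the infinite sets $a_v=e_v^{-1}(0)$ are pairwise distinct. Density also gives the following.
\begin{itemize}
\item[(G)] Suppose that finitely many vertices of level $\alpha$ are given. For finitely many new points, prescribe initial segments of $e$ and $y$, and prescribe $h$ on pairs that contain a new point. Then the prescription is realized by new vertices of level $\alpha$.
\end{itemize}
For distinct $u,v,w$ of the same level put
\[
x_{vw}=y_v+y_w+h_{vw},\qquad t_{uvw}=x_{uv}+x_{vw}+x_{uw}=h_{uv}+h_{vw}+h_{uw}\in H.
\]

We identify the vertex $v$ with the real $a_v$. So the vertices are linearly ordered lexicographically, and a vertex used as a parameter is always this real and never its index. Let $\A$ consist of the sequence of levels and the functions $(v,n)\mapsto e_v(n)$ and $\{v,w\}\mapsto x_{vw}$, all read through this identification. The maps $y$ and $h$ are \emph{not} part of $\A$.

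\emph{Definable from $u$} will mean ordinal definable in $L[G]$ from $\A$ and $u$. The sets definable from $u$ have a canonical enumeration $\xi\mapsto\Phi(\xi,u)$ by ordinals, uniformly in $u$. The word \emph{least} refers to this enumeration.

For $\alpha\le\w_1$ let $\D_\alpha$ be the class of sets definable from finitely many vertices of levels below $\alpha$. Let $N$ be the class of sets that are hereditarily in $\D_{\w_1}$. Then $N$ is a model of ZF \cite[Chapter 13]{J}. Since $e_v$ is onto, every vertex is definable from any vertex of a higher level. In particular, every member of $N$ is definable from a single vertex.

\subsection{Continuity}

A \emph{tuple} will be a finite sequence of distinct vertices of one level.

\begin{definition}
Tuples $\bar v$ and $\bar v'$ of the same length and level are \emph{$n$-close} if, for all distinct indices $i,j,k$,
\[
e_{v_i}\res n=e_{v'_i}\res n,\qquad x_{v_iv_j}\res n=x_{v'_iv'_j}\res n,\qquad t_{v_iv_jv_k}=t_{v'_iv'_jv'_k}.
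\]
\end{definition}

If $\bar v$ has level $\alpha$, then the set of tuples $n$-close to $\bar v$ belongs to $\D_\alpha$, since it is described by finitely many lower vertices and elements of $L$.

\begin{lemma}\label{switch}
The tuples $\bar v$ and $\bar v'$ are $n$-close if and only if $e_{v_i}\res n=e_{v_i'}\res n$ for all $i$ and there are $c_i\in H$ with
\[
y_{v_i'}\res n=(y_{v_i}+c_i)\res n,\qquad h_{v_i'v_j'}=h_{v_iv_j}+c_i+c_j .
\]
One can take $c_i=0$ on any common initial part of the two tuples.
\end{lemma}

\begin{proof}
The equations clearly imply closeness. For the converse, choose $c_1\in H$ that agrees with $y_{v_1}+y_{v_1'}$ below $n$, with $c_1=0$ if $v_1=v_1'$. For $i>1$ put $c_i=c_1+h_{v_1v_i}+h_{v_1'v_i'}$. The equation for $y$ follows from the agreement of $x_{v_1v_i}$ and $x_{v'_1v'_i}$ below $n$. The equation for $h$ follows from $t_{v_1v_iv_j}=t_{v'_1v'_iv'_j}$.
\end{proof}

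\begin{lemma}[Continuity]\label{cont}
Suppose that $\psi(\bar v,z,\A)$ holds in $L[G]$, where $\bar v$ has level $\alpha$ and $z\in\D_\alpha$. Then there is $n$ such that $\psi(\bar v',z,\A)$ holds for every $\bar v'$ that is $n$-close to $\bar v$.
\end{lemma}

\begin{proof}
Replace $z$ by its definition from ordinals and lower vertices. In this proof we read vertices as indices. We use two kinds of automorphism of the forcing, and both preserve the interpretation of the name for $\A$. A level-preserving permutation $\pi$ acts on the coordinates and on the values of the maps $e_v$, and sends the name $\dot a_v$ to $\dot a_{\pi v}$. A \emph{switching} by a finitely supported family of elements $c_v\in H$ adds $c_v$ to $y_v$ and $c_v+c_w$ to $h_{vw}$. It changes no $e_v$ and no $x_{vw}$.

Let $q\in G$ force the statement. Let $q_0$ be the part of $q$ whose coordinates involve only $I_{<\alpha}$ and the entries of $\bar v$. Then $q_0$ forces the statement too. Indeed, given $r\le q_0$, take $\pi$ that fixes these vertices and moves all other vertices mentioned in $q$ away from those mentioned in $r$. Then $\pi q$ is compatible with $r$ and forces the same statement.

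Let $n$ exceed every $m$ for which $q_0$ prescribes some $e_{v_i}(m)$ or $y_{v_i}(m)$. Let $\bar v'$ be $n$-close to $\bar v$, with $c_i$ as in Lemma \ref{switch}. Apply a permutation that fixes $I_{<\alpha}$ and sends $\bar v$ to $\bar v'$, and then switch each $v_i'$ by $c_i$. The image of $q_0$ belongs to $G$ and forces the statement for $\bar v'$.
\end{proof}

\begin{lemma}\label{common}
Let $\bar u\bar v\bar w$ be a tuple. Let $\bar v^1,\dots,\bar v^m$ be pairwise disjoint tuples such that each $\bar u\bar v^i$ is $n$-close to $\bar u\bar v$. Then there is $\bar w'$ such that each $\bar u\bar v^i\bar w'$ is $n$-close to $\bar u\bar v\bar w$.
\end{lemma}

\begin{proof}
For each $i$, Lemma \ref{switch} gives elements $c^i_j\in H$ for the entries of $\bar v^i$, and $0$ for the entries of $\bar u$. By (G) choose a new tuple $\bar w'$ with the same $e\res n$ and $y\res n$ as $\bar w$, with the same values of $h$ inside it and towards $\bar u$, and with $h_{v^i_jw'_k}=h_{v_jw_k}+c^i_j$. Apply Lemma \ref{switch} again.
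\end{proof}

\subsection{Dependent choice and ultrafilters}

\begin{proposition}\label{dc}
In $N$, DC holds and every ultrafilter is principal.
\end{proposition}

\begin{proof}
Let $R\in N$ be a relation on a non-empty set $X\in N$ such that every element has an $R$-successor. Choose an infinite $R$-chain in $L[G]$. Since $\w_1$ is preserved, $R$, $X$ and all terms of the chain are definable from one vertex $b$. Among the infinite $R$-chains all of whose terms are definable from $b$, take the lexicographically least. It is definable from $b$, so it lies in $N$.

Suppose that $\mathcal U\in N$ is a non-principal ultrafilter on $\w$, say $\mathcal U\in\D_\alpha$. For $v,w\in I_\alpha$ let $\epsilon(v,w)\in2$ be the $\mathcal U$-limit of $x_{vw}$. The sum of $\epsilon$ around a triangle is the eventual value of $t$ on that triangle. Fix a triangle $v_1,v_2,v_3$. By continuity there is $n$ such that, for each of its three sides, $\epsilon$ is constant on the pairs that are $n$-close to that side. By (G) choose $v_1',v_2',v_3'$ with the same $e\res n$, $y\res n$ and $h$, except that
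\[
h_{v_1'v_2'}=h_{v_1v_2}+1_{[n,\w)} .
\]
Each new side is $n$-close to the old one, so the three values of $\epsilon$ are unchanged. But the eventual value of $t$ has changed, a contradiction.

It follows that every ultrafilter in $N$ is countably complete. Each $X\in N$ is, in $N$, the well-ordered union of the countable sets $X\cap\{\Phi(\xi,v):v\in I_\alpha\}$. Hence a non-principal ultrafilter on $X$ would project to a non-principal countably complete ultrafilter $\mathcal V$ on an ordinal. Then $L[\mathcal V]$ would have a measurable cardinal, and $\w_1^L$ would be countable in it \cite[Chapter 18]{J}. This is impossible, as the forcing is ccc.
\end{proof}

\subsection{Compactness over a vertex}

Fix $b\in I_\alpha$. For $v\in I_\alpha\setminus\{b\}$ let
\[
g_v=\langle(e_v(n),x_{bv}(n)):n\in\w\rangle .
\]
This is a branch of the tree $\mathcal T=(Z_\alpha\times2)^{<\w}$, and every node of $\mathcal T$ is definable from $b$. We have $x_{vw}=x_{bv}+x_{bw}+t_{bvw}$ and $t_{uvw}=t_{buv}+t_{bvw}+t_{buw}$. So $b\bar v$ and $b\bar v'$ are $n$-close exactly when they have the same nodes $g_{v_i}\res n$ and the same \emph{labels} $t_{bv_iv_j}$. By (G), any finite prescription of nodes and labels is realized: take $h_{bv}=0$ for the new vertices $v$.

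Fix $k\ge1$ and labels $\eta_{ij}\in H$ for $1\le i<j\le k$. For pairwise incompatible nodes $\sigma_1,\dots,\sigma_k$, let $O(\bar\sigma)$ be the non-empty set of tuples $\bar v$ with $\sigma_i\subseteq g_{v_i}$ and $t_{bv_iv_j}=\eta_{ij}$. The following partition lemma is proved in the Appendix.

\begin{lemma}\label{part}
For every colouring $\chi:O(\bar\sigma)\to2$ there are nodes $\tau_i\supseteq\sigma_i$ and a colour $\epsilon$ with the following property. For every tuple $b\bar w$ and every $n$ there is an $n$-close tuple $b\bar w'$ such that, whenever $(w_{j_1},\dots,w_{j_k})\in O(\bar\tau)$, the tuple $(w'_{j_1},\dots,w'_{j_k})$ lies in $O(\bar\tau)$ and has colour $\epsilon$.
\end{lemma}

\begin{lemma}\label{local}
Let $b\in I_\alpha$. Let $X\subseteq\D_{\alpha+1}$ be a set and let $\C\subseteq2^X$ be non-empty and closed. If $X$ and $\C$ are definable from $b$, then so is some member of $\C$.
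\end{lemma}

\begin{proof}
Go through the closed sets definable from $b$ in their canonical order, and intersect $\C$ with each one whenever the result remains non-empty. By compactness this passes limit stages. So we may assume that $\C$ has no proper non-empty closed subset definable from $b$. We show that $\C$ is a singleton.

Suppose that the coordinate $z\in X$ takes both values on $\C$. By minimality $z$ is not definable from $b$. Write $z=z(\bar v)$, where $z(\bar v')=\Phi(\xi,b\bar v')$ and $b\bar v$ is a tuple. Let $\eta_{ij}=t_{bv_iv_j}$. By continuity there are pairwise incompatible $\sigma_i\subseteq g_{v_i}$ such that, for every $\bar v'\in O(\bar\sigma)$, the coordinate $z(\bar v')$ belongs to $X$ and takes both values on $\C$. Fix $f\in\C$, colour $\bar v'$ by $f(z(\bar v'))$, and take $\bar\tau$ and $\epsilon$ from Lemma \ref{part}. The set
\[
\{f'\in\C: f'(z(\bar v'))=\epsilon\text{ for all }\bar v'\in O(\bar\tau)\}
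\]
is a proper closed subset of $\C$ definable from $b$, so it is empty. By compactness, finitely many members of $O(\bar\tau)$ witness this. Let $\bar w$ list their vertices. That no member of $\C$ has value $\epsilon$ at all the corresponding coordinates is a statement about $b\bar w$. By continuity it holds for all sufficiently close tuples $b\bar w'$. For the tuple given by Lemma \ref{part}, however, $f$ is a counterexample.
\end{proof}

\begin{corollary}\label{localcor}
Let $b\in I_\alpha$.
\begin{enumerate}
\item The Boolean algebra $\mathcal P(\w)\cap\D_{\alpha+1}$ has a non-principal ultrafilter definable from $b$. We write $\mathcal U_b$ for the least one.
\item Let $E$ be a real vector space of $N$ that is definable from $b$ and spanned by $E\cap\D_{\alpha+1}$. Then $E$ has an ordering definable from $b$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) is immediate from Lemma \ref{local}.

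(2) The scalars here are the reals of $N$. Let $X=E\cap\D_{\alpha+1}$. In $L[G]$ the orderings of $E$ form a non-empty compact space. So the traces of their positive cones on $X$ form a non-empty closed set, and one trace is definable from $b$. It suffices to show that only one ordering has this trace.

We show by induction on $d$ that the trace determines the ordering on any subspace with a basis $z_1,\dots,z_d\in X$. The rational combinations of the $z_i$ lie in $X$, so the trace linearly orders the group $\mathbb Q^d$. There is a unique real functional $\ell$ of Euclidean norm $1$ that is non-negative on its positive elements. A vector with $\ell>0$ is a positive combination of rational vectors with $\ell>0$, so it is positive. The coefficients of $\ell$ are definable from $b$ and the $z_i$. Hence $\ker\ell$ has a basis in $X$, and the induction hypothesis applies to it.
\end{proof}

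\subsection{Averaging}

Fix a level $\alpha$. A \emph{sketch} $p$ consists of:
\begin{itemize}
\item a finite set $T\subseteq Z_\alpha^{<\w}$ of nodes;
\item for each pair $\{\sigma,\tau\}\subseteq T$, a binary word $x^p_{\sigma\tau}$ of length $\min(|\sigma|,|\tau|)$;
\item for each triple $\{\rho,\sigma,\tau\}\subseteq T$, an element $t^p_{\rho\sigma\tau}\in H$.
\end{itemize}
A \emph{lift} of $p$ is an injection $\sigma\mapsto v_\sigma$ from $T$ to $I_\alpha$ with
\[
\sigma\subseteq e_{v_\sigma},\qquad x^p_{\sigma\tau}\subseteq x_{v_\sigma v_\tau},\qquad t^p_{\rho\sigma\tau}=t_{v_\rho v_\sigma v_\tau}.
\]
We only consider sketches that have a lift. A sketch can be restricted to any subset of its nodes. Every sketch belongs to $\D_\alpha$.

Lifts cannot be chosen so as to commute with restriction: two sketches on three nodes can have the same sides and different values of $t$. The main point of the proof is that \emph{random} lifts can be so chosen, with exactly matching marginals.

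\begin{lemma}\label{average}
Let $\mathcal S$ be a finite set of sketches closed under restriction. Then there are finitely supported probability measures $\mu_p$ on the lifts of $p$, for $p\in\mathcal S$, such that restriction of lifts to $T'$ sends $\mu_p$ to $\mu_{p\res T'}$.
\end{lemma}

\begin{proof}
Let $T^*$ be the set of all nodes that occur in $\mathcal S$. Choose $n$ so that these nodes have length at most $n$ and all values $t^p_{\rho\sigma\tau}$ lie in $H_n$. For $p\in\mathcal S$ with node set $T$, let $\Omega_p$ be the set of all $k:[T]^2\to H_n$ with
\[
x^p_{\sigma\tau}\subseteq k_{\sigma\tau},\qquad k_{\rho\sigma}+k_{\sigma\tau}+k_{\rho\tau}=t^p_{\rho\sigma\tau}.
\]

We claim that $\Omega_p\neq\emptyset$ and that the restriction map $\Omega_p\to\Omega_{p\res T'}$ is onto. An element of $H_n$ is given by its values at $m=0,\dots,n$, and the conditions for different $m$ are independent. So fix $m$. A lift of $p$ gives one solution $k^0_{\sigma\tau}=x_{v_\sigma v_\tau}(m)$. The solutions are then exactly the maps $k^0_{\sigma\tau}+c_\sigma+c_\tau$, where $c:T\to2$ is constant on $\{\sigma\in T:|\sigma|>m\}$. The same description holds for $T'$, and every such $c$ on $T'$ extends to one on $T$. This proves the claim.

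By (G), choose distinct vertices $v(\sigma,\varphi)\in I_\alpha$, one for each $\sigma\in T^*$ and each $\varphi:T^*\setminus\{\sigma\}\to H_n$, such that
\[
\sigma\subseteq e_{v(\sigma,\varphi)},\qquad y_{v(\sigma,\varphi)}\res n=0,\qquad h_{v(\sigma,\varphi)v(\tau,\varphi')}=\varphi(\tau)+\varphi'(\sigma)\quad(\sigma\ne\tau).
\]
Let $\Gamma_p$ be the set of families $(\varphi_\sigma)_{\sigma\in T}$ for which the map $\{\sigma,\tau\}\mapsto\varphi_\sigma(\tau)+\varphi_\tau(\sigma)$ belongs to $\Omega_p$. Each such family gives a lift $\sigma\mapsto v(\sigma,\varphi_\sigma)$ of $p$.

The restriction map $\Gamma_p\to\Gamma_{p\res T'}$ is onto. Indeed, given $(\varphi_\sigma)_{\sigma\in T'}$, extend the associated member of $\Omega_{p\res T'}$ to $k\in\Omega_p$. Then treat the nodes $\tau\in T\setminus T'$ one at a time. Put $\varphi_\tau(\sigma)=k_{\sigma\tau}+\varphi_\sigma(\tau)$ if $\varphi_\sigma$ is already defined, and $\varphi_\tau(\sigma)=0$ otherwise.

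Thus the sets $\Gamma_p$ are non-empty finite affine spaces over the two-element field, and the restriction maps are affine surjections. Such a map sends the uniform measure to the uniform measure. Let $\mu_p$ be the image of the uniform measure on $\Gamma_p$.
\end{proof}

\begin{proposition}\label{lc}
$N\models\LC$.
\end{proposition}

\begin{proof}
Fix a vertex $o$ of level $\beta$. In this proof \emph{definable} means definable from $o$. We prove the following by induction on $\alpha$, for $\beta<\alpha\le\w_1$.
\begin{itemize}
\item[$(*)_\alpha$] Every definable, finitely satisfiable linear system $\Sigma$ on a definable set $X\subseteq\D_\alpha$ has a definable solution.
\end{itemize}
As $o$ is arbitrary, $(*)_{\w_1}$ gives the proposition. In $L[G]$ the solutions of $\Sigma$, coded by their sets of positive forms, make up a non-empty closed set. So $(*)_{\beta+1}$ follows from Lemma \ref{local}.

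\medskip
\emph{Limit step.} For $\beta<\gamma<\alpha$ we define sign functions $s_\gamma$ on $X\cap\D_\gamma$ that extend one another. A sign function can be viewed as a linear system, namely the set of all inequalities that it satisfies. We maintain that $\Sigma\cup s_\gamma$ is finitely satisfiable.

At stage $\gamma$ let $\Sigma'$ be the union of $\Sigma$ and the earlier sign functions. Let $\Sigma''$ consist of all inequalities in the variables $X\cap\D_\gamma$ that follow from finite parts of $\Sigma'$. Let $s_\gamma$ be the least definable solution of $\Sigma''$. By (F2), $\Sigma'\cup s_\gamma$ is finitely satisfiable. The union of the $s_\gamma$ is a definable solution of $\Sigma$.

\medskip
\emph{Successor step.} Assume $(*)_\alpha$, where $\alpha>\beta$, and let $X\subseteq\D_{\alpha+1}$. For a large ordinal $\theta$, every variable has the form $\Phi(\xi,S)$ with $\xi<\theta$ and $S\subseteq I_\alpha$ finite. Pull $\Sigma$ back to the pairs $(\xi,S)$, and add equations that identify any two pairs representing the same variable. In this way we may assume that $X=\theta\times[I_\alpha]^{<\w}$.

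We define a system $\Sigma^-$ whose variables are the pairs $(\xi,p)$, with $\xi<\theta$ and $p$ a sketch. Let $\vartriangleright$ stand for either $>$ or $\ge$. For a sketch $p$ and subsets $T_j$ of its node set, put
\[
\sum_jm_j\cdot(\xi_j,p\res T_j)\vartriangleright0
\]
into $\Sigma^-$ if, for \emph{every} lift $v$ of $p$, the inequality $\sum_jm_j\cdot(\xi_j,v[T_j])\vartriangleright0$ belongs to $\Sigma$.

The system $\Sigma^-$ is finitely satisfiable. Given a finite part of it, let $\mathcal S$ consist of the sketches that witness its inequalities, together with their restrictions. Take the measures $\mu_p$ from Lemma \ref{average}. The lifts in their supports give finitely many inequalities of $\Sigma$. Let $f:X\to\R$ satisfy these, and put
\[
f^-(\xi,p)=\int f(\xi,\operatorname{ran}v)\,d\mu_p(v).
\]
Since the marginals match,
\[
\sum_jm_jf^-(\xi_j,p\res T_j)=\int\sum_jm_jf(\xi_j,v[T_j])\,d\mu_p(v)\vartriangleright0 ,
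\]
as required. The variables of $\Sigma^-$ lie in $\D_\alpha$. So by $(*)_\alpha$ it has a definable solution $s^-$.

Let $\ell=\sum_jm_j\cdot(\xi_j,S_j)$ be a form on $X$. Choose a finite set $S=\{v_1<\dots<v_k\}\subseteq I_\alpha$ containing all the $S_j$. If all entries of $\bar n=(n_1,\dots,n_k)$ are large, the nodes $e_{v_i}\res n_i$ are distinct. There is then a unique sketch $p_{\bar n}$ on these nodes of which $e_{v_i}\res n_i\mapsto v_i$ is a lift. Let $\ell[\bar n]$ arise from $\ell$ by replacing each $S_j$ with the restriction of $p_{\bar n}$ to the nodes that come from $S_j$. Define
\[
s(\ell)=\lim_{n_1\to\mathcal U_{v_1}}\cdots\lim_{n_k\to\mathcal U_{v_k}}s^-(\ell[\bar n]).
\]
Every set of integers measured here is definable from $o$ and $S$. So it lies in $\D_{\alpha+1}$, and the limits exist. Enlarging $S$ only inserts limits over variables that do not occur. Hence $s(\ell)$ does not depend on $S$, and $s$ is definable.

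Given finitely many forms, use one set $S$ for all of them. There is $\bar n$, with all entries as large as we like, such that $s(\ell)=s^-(\ell[\bar n])$ for each of these forms. Since $\ell\mapsto\ell[\bar n]$ is a substitution of variables, $s$ is a sign function.

Finally, suppose that $\ell\vartriangleright0$ belongs to $\Sigma$. By continuity there is $n$ such that the corresponding inequality belongs to $\Sigma$ for every tuple that is $n$-close to $(v_1,\dots,v_k)$. When all $n_i\ge n$, every lift of $p_{\bar n}$ is such a tuple, and so $\ell[\bar n]\vartriangleright0$ belongs to $\Sigma^-$. Therefore $s$ solves $\Sigma$.
\end{proof}

\subsection{Ordering real vector spaces}

All vector spaces in this subsection are real vector spaces of $N$, taken together with their operations.

\begin{lemma}\label{basis}
A finite-dimensional space $W\in\D_\alpha$ has a basis in $\D_\alpha$.
\end{lemma}

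\begin{proof}
Suppose not. Let $\gamma\ge\alpha$ be least such that $W$ has an ordered basis in $\D_{\gamma+1}$. Write this basis as $B(\bar v)$, where $B=\Phi(\xi,\cdot)$ and $\bar v$ is a tuple of level $\gamma$. By continuity and (G) there is $\bar w$, disjoint from $\bar v$, such that $B(\bar w)$ is a basis too. Let $M(\bar v,\bar w)$ be the matrix expressing $B(\bar v)$ in terms of $B(\bar w)$.

Fix a neighbourhood $\mathcal O$ of the identity matrix such that any product of two of its members is within $1/2$ of the identity in operator norm. Choose a box of invertible matrices around $M(\bar v,\bar w)$, with rational corners, such that $M_1M_2^{-1}\in\mathcal O$ for all $M_1,M_2$ in the box. By continuity there is $n$ such that, whenever $\bar v'\bar w'$ is $n$-close to $\bar v\bar w$, both $B(\bar v')$ and $B(\bar w')$ are bases and $M(\bar v',\bar w')$ lies in the box.

If $\bar v^1$ and $\bar v^2$ are disjoint and $n$-close to $\bar v$, then Lemma \ref{common} gives $\bar w'$ with
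\[
M(\bar v^1,\bar v^2)=M(\bar v^1,\bar w')M(\bar v^2,\bar w')^{-1}\in\mathcal O .
\]
For an arbitrary $\bar v'$ that is $n$-close to $\bar v$, pass through a third such tuple disjoint from both. It follows that $M(\bar v',\bar v)$ is within $1/2$ of the identity.

So the closed convex hull of $\{B(\bar v'):\bar v'\text{ is $n$-close to }\bar v\}$, computed in $N$ inside $W^{\dim W}$, is a compact convex set of bases. It belongs to $\D_\gamma$. Its centroid, with respect to Lebesgue measure on its affine hull, is a basis in $\D_\gamma$. This contradicts the choice of $\gamma$, or our assumption if $\gamma=\alpha$.
\end{proof}

\begin{proposition}\label{ov}
$N\models\OV$.
\end{proposition}

\begin{proof}
Again fix a vertex $o$ of level $\beta$, and let \emph{definable} mean definable from $o$. We show by induction on $\alpha$, for $\beta<\alpha\le\w_1$, that every definable space $E$ spanned by $E\cap\D_\alpha$ has a definable ordering. The case $\alpha=\beta+1$ is Corollary \ref{localcor}(2).

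We use the following observation. Suppose that $E$ is the union of a definable, continuous, well-ordered chain of subspaces starting at $0$, and that each successive quotient has a definable ordering. Then $E$ has a definable ordering: take the least one on each quotient, and give a non-zero vector its sign at the step where it enters the chain. Applied to the spans of the sets $E\cap\D_\gamma$ with $\beta<\gamma<\alpha$, this settles limit $\alpha$.

Now let $\alpha>\beta$ and let $E$ be spanned by $E\cap\D_{\alpha+1}$. Factor out the span of the vectors in $\D_\alpha$, and repeat this transfinitely until nothing changes. By the induction hypothesis and the observation, it suffices to order the final quotient. So we may assume that $E\cap\D_\alpha=\{0\}$.

For $v\in I_\alpha$, let $K_v$ be the span of all vectors that can be defined from finitely many vertices of level at most $\alpha$ other than $v$. Each vector of $E$ lies in $K_v$ for all but finitely many $v$. We claim that the definable subspace $K=\bigcap_{v\in I_\alpha}K_v$ is zero.

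Suppose not. Intersecting $K$ with the span of finitely many vectors from $\D_{\alpha+1}$, we find a non-zero finite-dimensional subspace of $K$ in $\D_{\alpha+1}$. Among such subspaces choose one, $W$, that can be defined from lower vertices and a tuple of level $\alpha$ of minimal length. By Lemma \ref{basis} this tuple is not empty. Write it as $\bar uv$ and write $W=W(\bar uv)$, suppressing the lower parameters.

Since $W\subseteq K_v$, there is a tuple $\bar uv\bar w$ such that $W$ is contained in a subspace $W'(\bar u\bar w)$ of some finite dimension $d$, defined from $\bar u\bar w$ and lower vertices. By continuity there is $n$ such that, for every $\bar uv'\bar w'$ that is $n$-close to $\bar uv\bar w$, the set $W(\bar uv')$ is a subspace of $K$ contained in the $d$-dimensional subspace $W'(\bar u\bar w')$.

Consider all the spaces $W(\bar uv')$ with $\bar uv'$ $n$-close to $\bar uv$. By Lemma \ref{common}, any finitely many of them lie in $K$ and in a single $d$-dimensional subspace. So their sum is a non-zero finite-dimensional subspace of $K$. It can be defined from $\bar u$ and lower vertices, against minimality. This proves the claim.

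By Corollary \ref{localcor}(2), each $E/K_v$ has an ordering definable from $v$. Take the least one. For $z\ne0$ let $v$ be the largest of the finitely many vertices with $z\notin K_v$, and give $z$ its sign in $E/K_v$. This is a definable ordering of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{dc}, the model $N$ satisfies ZF+DC and all its ultrafilters are principal. By Propositions \ref{lc}, \ref{ov} and \ref{decomp}, it satisfies $\LE$. The construction is a set forcing over $L$, so it needs only the consistency of ZF.
\end{proof}

\section{Concluding remarks}

Dubey and Laguzzi \cite{DL} proposed to rank combinations of equity and efficiency principles by the amount of choice that they need. Theorems \ref{main} and \ref{dich} locate the ultrafilter in such a ranking. Take any collection of principles that can be written as linear equations, inequalities and disequalities between the welfare values of alternatives. Anonymity, the Pareto principles, Hammond equity, the Pigou--Dalton principle and linearity of welfare are all of this kind. If the collection is finitely satisfiable, then in $N$ it is satisfied by a total SWR, whatever the population and the utility domain. On the other hand, compactness for any richer class of semilinear constraints is already $\BPI$.

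We leave two questions open. Do Szpilrajn's theorem and the Hahn--Banach theorem together imply $\LE$, or at least $\UT$? Does Theorem \ref{main} extend to compactness for convex semialgebraic constraints, with solutions in ordered fields? The averaging step works for such constraints, but the limit step of Proposition \ref{lc} uses that a sign function is itself a linear system.

\section*{Appendix: on the partition lemma}

We prove Lemma \ref{part} from two classical theorems.

\begin{itemize}
\item[(NR)] (Ne\v set\v ril--R\"odl \cite{NR}, Abramson--Harrington \cite{AH}.) Let $Y$ be a finite linearly ordered structure in a finite relational language, and let $k\in\w$. Then there is a finite ordered structure $Y'$ such that every $2$-colouring of the $k$-element subsets of $Y'$ admits an induced copy of $Y$ in which the colour of a $k$-element subset depends only on its isomorphism type.
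\item[(HL)] (Halpern--L\"auchli \cite{HLa}.) For every $c:(2^{<\w})^k\to2$ there are nodes $\tau_1,\dots,\tau_k$ and a colour $\epsilon$ with the following property. Given finite sets $F_i$ of nodes extending $\tau_i$, each node of each $F_i$ can be extended so that $c$ has constant value $\epsilon$ on the product of the resulting sets.
\end{itemize}
Statement (HL) also holds for the tree $\w^{<\w}$. To see this, code $(n_0,\dots,n_j)$ by $0^{n_0}1\cdots0^{n_j}1$, and colour a tuple of binary words by first appending $1$ to each word.

\begin{proof}[Proof of Lemma \ref{part}]
A \emph{pattern} is a finite set of points, with a node $\nu_q\in\mathcal T$ for each point $q$ and a label in $H$ for each pair of points. A \emph{realization} is an injection $q\mapsto v_q$ into $I_\alpha\setminus\{b\}$ such that $\nu_q\subseteq g_{v_q}$ and each $t_{bv_qv_{q'}}$ is the prescribed label. Every pattern has a realization. Call $(q_1,\dots,q_k)$ \emph{relevant} if $\nu_{q_i}\supseteq\sigma_i$ for all $i$ and its labels are the $\eta_{ij}$. Let $\mathcal T_i$ be the set of nodes extending $\sigma_i$. It is isomorphic to $\w^{<\w}$.

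We first find $c:\prod_i\mathcal T_i\to2$ such that every pattern has a realization with
\begin{equation}\label{canon}
\chi(v_{q_1},\dots,v_{q_k})=c(\nu_{q_1},\dots,\nu_{q_k})\quad\text{for all relevant }(q_1,\dots,q_k).
\end{equation}
For a fixed pattern, the set of suitable $c$ is closed. Finitely many patterns can be combined into one. So by compactness it suffices to treat a single pattern.

Order its points so that those with nodes in $\mathcal T_i$ precede those with nodes in $\mathcal T_j$ whenever $i<j$. Regard it as a structure $Y$, with a unary predicate for each node that occurs and a binary predicate for each label that occurs. The isomorphism type of a relevant tuple is determined by its nodes. Take $Y'$ from (NR). Turn $Y'$ into a pattern, assigning nodes and labels arbitrarily where the predicates do not specify exactly one, and realize it. Colour a $k$-element subset, listed in increasing order, by the value of $\chi$ on its realization if this lies in $O(\bar\sigma)$, and by $0$ otherwise. The copy of $Y$ given by (NR) satisfies \eqref{canon} for some $c$.

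Now take $\bar\tau$ and $\epsilon$ for $c$ from (HL). Let $b\bar w$ and $n$ be given. We may assume that $n\ge|\tau_i|$ for all $i$. Form the pattern whose points are the entries of $\bar w$, with nodes $g_{w_j}\res n$ and labels $t_{bw_jw_{j'}}$. Extend the nodes that lie above the $\tau_i$ as in (HL), and realize the resulting pattern as in \eqref{canon}. This realization is the required tuple $\bar w'$.
\end{proof}

\end{document}
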